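\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\calclayout
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rh}{\widehat{\mathbb{R}}^N}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Dynamic Programming Principles without Strong Uniqueness]{Convergence of Dynamic Programming Principles without Strong Uniqueness and Applications}
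\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The convergence theorem of Barles and Souganidis, and its version for viscosity solutions of dynamic programming principles (DPPs) due to del Teso, Rossi and Ruiz-Cases, assume a strong uniqueness property for the limit equation. This property can fail when the equation depends on the direction of the gradient. We prove that, for a class of local and nonlocal equations of this kind, the DPP converges nevertheless. The limit satisfies an additional first-order condition on the sets where it is flat, and this condition restores the comparison principle. As the main application, we prove that the DPP of the infinity fractional Laplacian converges uniformly in every bounded open set that is the interior of its closure, and that the Dirichlet problem is well posed, in the new sense, in every bounded open set. We also show that the Dirichlet problem may have no solution in the original sense of Bjorland, Caffarelli and Figalli, even in a ball and with smooth data.
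\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $s\in(1/2,1)$ and $d\mu(\eta)=C_s\eta^{-1-2s}d\eta$ on $(0,\infty)$, where $C_s$ is the constant of the one-dimensional fractional Laplacian. At a point where $\nabla\varphi(x)\neq0$, the infinity fractional Laplacian of Bjorland, Caffarelli and Figalli~\cite{BCF} is
\[
\Delta_\infty^s\varphi(x)=\int_0^\infty\bigl(\varphi(x+\eta e)+\varphi(x-\eta e)-2\varphi(x)\bigr)\,d\mu(\eta),\qquad e=\frac{\nabla\varphi(x)}{|\nabla\varphi(x)|}.
\]
It was shown in~\cite{DEL} that, at such points, $-\Delta_\infty^s\varphi(x)-f(x)$ is the limit as $\rho\to0^+$ of $\A_\rho(x,\varphi,\varphi(x))$, where $\eps=\rho^{1/(2s)}$ and
\begin{equation}\label{eq:ray}
\A_\rho(x,\varphi,t)=-\sup_{|y|=1}\int_\eps^\infty\bigl(\varphi(x+\eta y)-t\bigr)d\mu(\eta)-\inf_{|y|=1}\int_\eps^\infty\bigl(\varphi(x+\eta y)-t\bigr)d\mu(\eta)-f(x).
\end{equation}
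Whenever a monotone scheme $\A_\rho$ approximates an elliptic operator $F$ in this way, one would like the solutions of the \emph{dynamic programming principle} (DPP)
\begin{equation}\label{eq:DPP}
\begin{cases}
\A_\rho(x,u_\rho,u_\rho(x))=0,& x\in\Omega,\\
u_\rho(x)=g(x),& x\in\RR^N\setminus\Omega,
\end{cases}
\end{equation}
to converge to a solution of
\begin{equation}\label{eq:BVP}
\begin{cases}
F(x,u)=0,& x\in\Omega,\\
u(x)=g(x),& x\in\RR^N\setminus\Omega.
\end{cases}
\end{equation}

Del Teso, Rossi and Ruiz-Cases~\cite{DRR} introduced viscosity solutions of~\eqref{eq:DPP}, which need not be measurable. They proved that such solutions exist, and that they converge if~\eqref{eq:BVP} has the \emph{strong uniqueness} property of Barles and Souganidis~\cite{BS}: every subsolution lies below every supersolution. For the scheme~\eqref{eq:ray} they obtain a subsolution and a supersolution as half-relaxed limits, and convergence remains open \cite[Section 8.6]{DRR}. In this example strong uniqueness is in fact false, so a convergence proof has to do without it. We pursue \textbf{three objectives}.

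\medskip
\noindent\textbf{Objective 1.} We first identify the information that is lost in passing from~\eqref{eq:DPP} to~\eqref{eq:BVP}. For smooth $\varphi$,
\[
\int_\eps^\infty\bigl(\varphi(x+\eta y)-\varphi(x)\bigr)d\mu(\eta)=K_\rho\nabla\varphi(x)\cdot y+J_\varphi(x,y)+o(1),
\]
with $J_\varphi$ bounded and $K_\rho\to\infty$. Thus the scheme is sensitive to gradients of size $1/K_\rho$. Formally, where the limit $u$ is constant one expects $u_\rho\approx u+w/K_\rho$, with $w$ solving a first-order equation. We turn this into a definition, that of a \emph{two-scale solution}, and prove that half-relaxed limits satisfy it (Theorem~\ref{thm:limits}).

\medskip
\noindent\textbf{Objective 2.} We prove a comparison principle for two-scale sub- and supersolutions (Theorem~\ref{thm:comparison}). It leads to a convergence theorem (Theorem~\ref{thm:convergence}) whose hypotheses can be checked on smooth functions and do not include any uniqueness property of~\eqref{eq:BVP}.

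\medskip
\noindent\textbf{Objective 3.} We settle the convergence problem for~\eqref{eq:ray}, for all $s\in(1/2,1)$, with continuous data and with no smoothness of $\partial\Omega$ (Theorem~\ref{thm:IFL}). The limit is the same for the DPP of the original game in~\cite{BCF} and for the other averages proposed in~\cite{DEL}. We also obtain convergence of the whole family for the geometric fractional $p$-Laplacian.

\subsection{Comments on related literature.}
Two notions of solution for $\Delta^s_\infty$ are discussed in~\cite{BCF}. They differ at critical points of the test function. The weaker one is stable under limits, but it is shown there to have no comparison principle. The stronger one has a comparison principle but is not stable, and existence is proved in~\cite{BCF} only in monotone configurations, where critical points do not occur. Proposition~\ref{prop:counter} shows that existence fails in general for the stronger notion. For the parabolic problem, subsequential convergence of a scheme based on~\eqref{eq:ray} is proved in~\cite{DEJV}. For the geometric fractional $p$-Laplacian of~\cite{BCF2}, Lewicka~\cite{Lew} proved convergence of the DPP along subsequences. The local tug-of-war game is studied in~\cite{PSSW,AS}.

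Several known ideas enter our proofs. The alternative between a nonzero gradient and a flat contact set in Section~\ref{se:comparison} is that of Barles and Busca~\cite{BB}. Lemma~\ref{lem:common} is a variant of the Jensen--Ishii lemma~\cite{CIL,BI}, obtained with the help of Ilmanen's lemma~\cite{Ber}. The function $w$ is a corrector in the spirit of Evans~\cite{Eva}, subject to a state constraint as in Soner~\cite{Son}. Flat regions receive a separate treatment, for other equations and by other means, in~\cite{GG,CGW}. Sup-convolutions with high powers are a usual tool for singular equations, see~\cite{Kat}; we combine them with the covering argument from the proof of Sard's theorem.

\subsection{Structure of the paper.}
Section~\ref{se:main} contains the definitions and the statements. Existence and stability for the DPP are treated in Section~\ref{se:existence}, the comparison principle in Section~\ref{se:comparison}, and convergence in Section~\ref{se:convergence}. Section~\ref{se:extensions} records two extensions, and Section~\ref{se:examples} contains the applications and counterexamples.

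\section{Definitions and main results}\label{se:main}

Throughout, $\Omega\subset\RR^N$ is a nonempty bounded open set, and $g$ is bounded and uniformly continuous on $\RR^N$. We denote by $C_b^\infty$ the bounded smooth functions on $\RR^N$ with bounded derivatives. A subset of $C_b^\infty$ is \emph{bounded} if it is bounded in every $C^k$ norm. We denote by $C_b^{1,1}$ the bounded functions with bounded Lipschitz gradient, and we write $\varphi_n\rightharpoonup\varphi$ if $\varphi_n$ is bounded in $C_b^{1,1}$ and converges to $\varphi$ locally uniformly. The gradients then converge locally uniformly too, and closed balls of $C_b^{1,1}$ are compact and metrizable for this convergence. We say that $\varphi$ \emph{touches $u$ from above at $x$} if $\varphi\ge u$ in all of $\RR^N$ and $\varphi(x)=u(x)$.

Let $\X\supset C_b^\infty$ be a class of bounded functions. We consider schemes $\A_\rho\colon\Omega\times\X\times\RR\to\RR$ such that:
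\begin{enumerate}[label=(\alph*)]
\item $\A_\rho(x,\varphi,t)$ is nonincreasing in $\varphi$;
\item $\A_\rho(x,\varphi,t)$ is nondecreasing in $t$;
\item $t\mapsto\A_\rho(x,\varphi,t)$ has exactly one zero;
\item $\A_\rho(x,\varphi+c,t+c)\ge\A_\rho(x,\varphi,t)$ for $\varphi\in C_b^\infty$ and $c\ge0$.
\end{enumerate}
The first three are the standing assumptions of~\cite{DRR}. The last one plays the role of their invariance under addition of constants.

\begin{Definition}[{\cite{DRR}}]
A bounded function $u$ is a \emph{viscosity subsolution} of~\eqref{eq:DPP} if $u\le g$ outside $\Omega$ and $\A_\rho(x,\varphi,u(x))\le0$ for all $x\in\Omega$ and all $\varphi\in\X$ with $\varphi\ge u$. Supersolutions are defined by reversing the inequalities, and a \emph{viscosity solution} is both.
\end{Definition}

\subsection{The profile of a scheme.}
Let $\Rh=\RR^N\cup\{\infty e: e\in\Sph\}$ be the radial compactification of $\RR^N$. It is homeomorphic to a closed ball, and $q_n\to\infty e$ when $|q_n|\to\infty$ and the direction of $q_n$ tends to $e$. For $p\neq0$, we write $\infty p$ for the point at infinity in the direction of $p$. Let $S^N$ be the space of symmetric matrices. Given
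\[
H\colon\overline\Omega\times\Rh\times S^N\times C_b^{1,1}\to\RR,
\]
we abbreviate $H[x,q,\varphi]=H(x,q,D^2\varphi(x),\varphi)$ for $\varphi\in C_b^\infty$.

\begin{Definition}
We call $H$ a \emph{profile} of the scheme if the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item \textbf{Continuity.} If $(x_n,q_n,X_n)\to(x,q,X)$ and $\varphi_n\rightharpoonup\varphi$, then $H(x_n,q_n,X_n,\varphi_n)\to H(x,q,X,\varphi)$.
\item \textbf{Consistency.} There are numbers $K_\rho\to+\infty$ and $\omega(\rho)>0$ such that, for every bounded $\F\subset C_b^\infty$,
\[
e_\F(\rho):=\sup_{x\in\Omega,\ \varphi\in\F,\ |t|\le\omega(\rho)}\bigl|\A_\rho(x,\varphi,\varphi(x)+t)-H[x,K_\rho\nabla\varphi(x),\varphi]\bigr|\to0\quad\text{as }\rho\to0^+.
\]
\end{enumerate}
\end{Definition}

The limit operator is $F(x,\varphi)=H[x,\infty\nabla\varphi(x),\varphi]$, defined where $\nabla\varphi(x)\neq0$. To extend it, put $Q(p)=\{\infty p\}$ for $p\ne0$, $Q(0)=\Rh$, and
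\[
F_-(x,\varphi)=\min_{q\in Q(\nabla\varphi(x))}H[x,q,\varphi],\qquad F_+(x,\varphi)=\max_{q\in Q(\nabla\varphi(x))}H[x,q,\varphi].
\]
In the examples of Section~\ref{se:examples}, these are the usual semicontinuous envelopes of $F$.

\begin{Definition}[Two-scale solutions]\label{def:two}
Let $u\colon\RR^N\to\RR$ be bounded and upper semicontinuous (usc). It is a \emph{viscosity subsolution} in $\Omega$ if
\begin{enumerate}[label=(\roman*)]
\item $F_-(x,\varphi)\le0$ whenever $\varphi\in C_b^\infty$ touches $u$ from above at $x\in\Omega$.
\end{enumerate}
It is a \emph{two-scale subsolution} in $\Omega$ if it also has the following property.
\begin{enumerate}[label=(\roman*),start=2]
\item Let $O$ be open with $\overline O\subset\Omega$. Let $\varphi\in C_b^\infty$ touch $u$ from above at $x_0\in O$, with $\nabla\varphi=0$ in a neighborhood of $\overline O$. Then, for every $\delta>0$, there are a compact set $D$ and a function $w\in C(D)$ such that
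\[
x_0\in D\subset\overline O\cap\bigl(\{u=\varphi\}+B_\delta\bigr),
\]
and $H[x,\nabla\zeta(x),\varphi]\le\delta$ whenever $\zeta\in C^1(\RR^N)$ and $w-\zeta$ has a local maximum, relative to $D$, at a point $x\in D\cap O$.
\end{enumerate}
We call $(D,w)$ a \emph{corrector}. Supersolutions are lower semicontinuous (lsc) and are defined symmetrically, with test functions touching from below, $F_+\ge0$, local minima, and $H\ge-\delta$. A viscosity (resp.\ two-scale) \emph{solution} of~\eqref{eq:BVP} is a viscosity (resp.\ two-scale) sub- and supersolution that equals $g$ outside $\Omega$.
\end{Definition}

\begin{Remark}
The definition involves $H$ only, and not the scheme. If a scheme is consistent with a continuous local operator, uniformly on bounded subsets of $C_b^\infty$, then that operator is a profile independent of $q$. In this case (ii) follows from (i) with $D=\{x_0\}$, and we recover the usual viscosity solutions.
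\end{Remark}

\subsection{The comparison principle.}
We use the following structure condition.
\begin{enumerate}[label=(S)]
\item $H$ is nonincreasing in $X$. Moreover, there is $\chi\in C_b^\infty$, with $\frac12\le\chi\le1$ and $\chi=1$ near $\overline\Omega$, such that for every $M>0$ there are $c,r_0>0$ for which
\begin{equation}\label{eq:S}
H\bigl(x+h,q,X,\varphi(\cdot-h)+M\chi+t\bigr)\ge H(x,q,X,\varphi)+c
\end{equation}
whenever $x,x+h\in\overline\Omega$, $|h|\le r_0$, $t\ge0$, $q\in\Rh$, $X\in S^N$ and $\varphi\in C_b^{1,1}$.
\end{enumerate}
In the examples, the gain $c$ comes from jumps that leave $\Omega$, or from a zeroth-order term.

\begin{Theorem}\label{thm:comparison}
Let $H$ satisfy \textup{(P1)} and \textup{(S)}. Let $u$ be a two-scale subsolution and $v$ a two-scale supersolution in $\Omega$, with $u\le g\le v$ outside $\Omega$. Then $u\le v$ in $\RR^N$.
\end{Theorem}

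\subsection{Convergence of the DPP}
For schemes with a profile, the next result sharpens the interior part of \cite[Theorem 2.17]{DRR}, which gives property~(i).

\begin{Theorem}\label{thm:limits}
Let the scheme satisfy \textup{(a)--(c)} and have profile $H$. Let $\rho_n\to0^+$, and let $u_n$ be uniformly bounded viscosity solutions of~\eqref{eq:DPP} with $\rho=\rho_n$. Then
\[
\overline u(x)=\limsup_{n\to\infty,\ y\to x}u_n(y)\qquad\text{and}\qquad\underline u(x)=\liminf_{n\to\infty,\ y\to x}u_n(y)
\]
are, respectively, a two-scale subsolution and a two-scale supersolution in $\Omega$.
\end{Theorem}

Stability and the boundary values will be obtained from barriers.
\begin{enumerate}[label=(B)]
\item For all $x_0\in\partial\Omega$ and $\delta>0$ there are $\psi^\pm\in C_b^\infty$ such that $\psi^-\le g\le\psi^+$ outside $\Omega$, $|\psi^\pm(x_0)-g(x_0)|\le\delta$, and $F_+(\cdot,\psi^-)<0<F_-(\cdot,\psi^+)$ in $\overline\Omega$.
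\end{enumerate}
Our main general result is the conclusion of \cite[Corollary 2.19]{DRR} without strong uniqueness.

\begin{Theorem}\label{thm:convergence}
Let the scheme satisfy \textup{(a)--(d)} and have a profile satisfying \textup{(S)} and \textup{(B)}. Then~\eqref{eq:BVP} has a unique two-scale solution $u$, and~\eqref{eq:DPP} has viscosity solutions for all small $\rho$. For any choice $u_\rho$ of such solutions,
\[
\lim_{\rho\to0^+}\ \sup_{\RR^N}|u_\rho-u|=0.
\]
\end{Theorem}

\subsection{The infinity fractional Laplacian.}
For~\eqref{eq:ray} we take as $\X$ the bounded Borel functions. The profile is computed in Section~\ref{se:kernels}, and the limit problem is
\begin{equation}\label{eq:IFL}
-\Delta_\infty^su=f\quad\text{in }\Omega,\qquad u=g\quad\text{in }\RR^N\setminus\Omega.
\end{equation}

\begin{Theorem}\label{thm:IFL}
Let $s\in(1/2,1)$, let $\Omega$ be any bounded open set, and let $f\in C(\overline\Omega)$.
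\begin{enumerate}[label=\textup{(\arabic*)}]
\item Problem~\eqref{eq:IFL} has a unique two-scale solution $u$. If $\tilde u$ corresponds to the data $\tilde f,\tilde g$, then
\[
\tilde u-u\le\sup(\tilde g-g)_++C(s,\Omega)\sup(\tilde f-f)_+.
\]
\item If $\Omega$ is the interior of its closure, then the DPP associated with~\eqref{eq:ray} has viscosity solutions for all small $\rho$, and they converge to $u$ uniformly in $\RR^N$. The same holds for every scheme that satisfies \textup{(a)--(d)} and has the same profile.
\item Any viscosity solution of~\eqref{eq:IFL} without local extrema in $\Omega$ coincides with $u$.
\end{enumerate}
\end{Theorem}

The assumption on $\Omega$ in (2) cannot be dropped. If $\Omega=B_1\setminus\{0\}$, $f=0$, $g(0)=1$ and $g=0$ outside $B_1$, then the indicator function of $\{0\}$ solves the DPP for every $\rho$.

Neither of the two earlier notions of solution can replace Definition~\ref{def:two} in Theorem~\ref{thm:IFL}.

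\begin{Proposition}\label{prop:counter}
Let $N\ge2$ and $f=0$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\Omega=\{1<|x|<2\}$, there is $g\in C_c^\infty(\RR^N)$ for which~\eqref{eq:IFL} has at least two viscosity solutions.
\item If $\Omega=B_1$, there is $g\in C_c^\infty(\RR^N)$ for which~\eqref{eq:IFL} has no solution in the sense of \cite[Definition 2.3]{BCF}.
\end{enumerate}
\end{Proposition}

The phenomenon in (1) was observed in~\cite{BCF}. We give a short example in which one can also see that the DPP discards the trivial solution.

\begin{Remark}
Our results give no rate of convergence. Condition (S) does not cover local operators without a zeroth-order term. We also do not claim that a solution in the sense of~\cite{BCF} that has interior extrema is the two-scale solution.
\end{Remark}

\section{Existence and stability for the DPP}\label{se:existence}

Here and in Section~\ref{se:convergence}, statements about supersolutions follow from those about subsolutions by passing to $-\A_\rho(x,-\varphi,-t)$ and $-H(x,-q,-X,-\varphi)$. In this section the scheme satisfies (a)--(d) and has profile $H$. The first lemma is the comparison argument of \cite[Theorem 2.15]{DRR}.

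\begin{Lemma}\label{lem:barrier}
Let $\psi\in C_b^\infty$ satisfy $\psi\ge g$ outside $\Omega$ and
\begin{equation}\label{eq:strict}
\liminf_{\rho\to0^+}\ \inf_{x\in\Omega}H[x,K_\rho\nabla\psi(x),\psi]>0.
\end{equation}
Then, for small $\rho$, $\psi$ is a viscosity supersolution of~\eqref{eq:DPP} and lies above every viscosity subsolution. Condition~\eqref{eq:strict} holds if $F_-(\cdot,\psi)>0$ in $\overline\Omega$.
\end{Lemma}

\begin{proof}
By (P2), for small $\rho$ we have $\A_\rho(x,\psi,\psi(x)+t)>0$ for all $x\in\Omega$ and $|t|\le\omega(\rho)$. By (a), $\psi$ is a supersolution. Suppose that $u$ is a subsolution with $m=\sup(u-\psi)>0$. Choose $x$ with $u(x)-\psi(x)>\max\{0,m-\omega(\rho)\}$. Then $x\in\Omega$, and (d) gives the contradiction
\[
0\ge\A_\rho(x,\psi+m,u(x))\ge\A_\rho(x,\psi,u(x)-m)>0.
\]
Finally, if $\rho_n\to0^+$ and $x_n\to x$, every limit point of $K_{\rho_n}\nabla\psi(x_n)$ in $\Rh$ belongs to $Q(\nabla\psi(x))$. The last assertion follows from this and (P1).
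\end{proof}

\begin{Corollary}\label{cor:stable}
Assume also \textup{(B)}. For small $\rho$, viscosity solutions of~\eqref{eq:DPP} exist and are bounded independently of $\rho$. Their half-relaxed limits along any sequence $\rho_n\to0^+$ equal $g$ outside $\Omega$.
\end{Corollary}

\begin{proof}
By \cite[Theorem 2.14]{DRR}, under (a)--(c) a viscosity solution exists provided that there is a viscosity subsolution and that all viscosity subsolutions have a common upper bound. Lemma~\ref{lem:barrier}, applied to one pair $\psi^\pm$, gives both conditions and the bound $\psi^-\le u_\rho\le\psi^+$. Using all pairs, we obtain $g(x_0)-\delta\le\underline u(x_0)\le\overline u(x_0)\le g(x_0)+\delta$ for all $x_0\in\partial\Omega$ and $\delta>0$.
\end{proof}

\section{Comparison principle for two-scale solutions}\label{se:comparison}

From now on we fix the function
\[
\gamma(z)=\frac{|z|^{2N}}{1+|z|^{2N}}.
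\]
It belongs to $C_b^\infty$, it is radially increasing, and $\nabla\gamma(z)\neq0$ for $z\neq0$. We shall use two classical facts.
\begin{itemize}
\item \emph{Jensen's lemma} (see the proof of \cite[Lemma A.3]{CIL}). Suppose that a semiconvex function $W$ attains its maximum over a closed ball only at the center. Then, for each $\delta>0$, the points at which $W(y)+\xi\cdot y$ attains its maximum over the ball for some $|\xi|\le\delta$ form a set of positive measure.
\item \emph{Ilmanen's lemma}~\cite{Ber}. If $U\le V$ are bounded, and $U+L|\cdot|^2$ and $-V+L|\cdot|^2$ are convex, then $U\le\Psi\le V$ for some $\Psi\in C_b^{1,1}$ whose norm is bounded in terms of $L$, $\|U\|_\infty$ and $\|V\|_\infty$.
\end{itemize}

\begin{Lemma}\label{lem:common}
Let $U$ be usc and $V$ lsc, both bounded, with $U(x_0)=V(x_0)$. Assume that, for some $p\in\RR^N$ and $L>0$,
\[
U(z)-V(z')\le p\cdot(z-z')+L|z-z'|^2\qquad\text{for all }z,z'\in\RR^N.
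\]
Then there are $\psi\in C_b^{1,1}$ with $\nabla\psi(x_0)=p$, matrices $X\le Y$, points $x_n,x_n'\to x_0$, and functions $\varphi_n,\psi_n\in C_b^\infty$ such that $\varphi_n$ touches $U$ from above at $x_n$, $\psi_n$ touches $V$ from below at $x_n'$, and
\[
\varphi_n\rightharpoonup\psi,\qquad\psi_n\rightharpoonup\psi,\qquad D^2\varphi_n(x_n)\to X,\qquad D^2\psi_n(x_n')\to Y.
\]
\end{Lemma}

\begin{proof}
Define
\[
U^\sharp(y)=\sup_{d\in\RR^N}\{U(y+d)-p\cdot d-2L|d|^2\},\qquad V_\flat(y)=\inf_{d\in\RR^N}\{V(y+d)-p\cdot d+2L|d|^2\}.
\]
These functions are bounded, and $U^\sharp+2L|\cdot|^2$ and $-V_\flat+2L|\cdot|^2$ are convex. The hypothesis gives $U\le U^\sharp\le V_\flat\le V$, with equality at $x_0$.

Apply Jensen's lemma to $U^\sharp-V_\flat-\frac1n\gamma(\cdot-x_0)$ in $\overline B_{1/n}(x_0)$, with a very small slope. Cut off the linear perturbation outside $B_1(x_0)$, so that the maximum is global. By Alexandrov's theorem, we obtain points $y_n\to x_0$ at which $U^\sharp$ and $V_\flat$ are twice differentiable, and $\zeta_n\in C_b^\infty$ with $\|\zeta_n\|_{C^2}\to0$, such that
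\[
U^\sharp\le V_\flat+\zeta_n\quad\text{in }\RR^N,\qquad\text{with equality at }y_n.
\]
In particular $-4LI\le D^2U^\sharp(y_n)\le D^2V_\flat(y_n)+o(1)\le4LI+o(1)$. Along a subsequence, these Hessians converge to matrices $X\le Y$.

Ilmanen's lemma gives $\Psi_n$, bounded in $C_b^{1,1}$, with $U^\sharp\le\Psi_n\le V_\flat+\zeta_n$. Along a further subsequence $\Psi_n\rightharpoonup\psi$, and $U^\sharp\le\psi\le V_\flat$. Since $U^\sharp(y)\ge U(x_0)+p\cdot(y-x_0)-2L|y-x_0|^2$ and $\psi(x_0)=U(x_0)$, we have $\nabla\psi(x_0)=p$.

Let $P_n$ be the second-order Taylor polynomial of $U^\sharp$ at $y_n$, plus $\frac1n|\cdot-y_n|^2$. Choose $\kappa=\kappa_n\le1/n$ so that $P_n\ge U^\sharp$ in $B_\kappa(y_n)$. Mollify $\Psi_n$ at scale $\kappa$ with an even kernel and add $C\kappa^2$, to obtain a smooth function $\widetilde\Psi_n\ge\Psi_n$. As $P_n$ and $\Psi_n$ have the same value and gradient at $y_n$,
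\[
|D^j(P_n-\widetilde\Psi_n)|\le C\kappa^{2-j}\quad\text{in }B_\kappa(y_n),\qquad j=0,1,2,
\]
with $C$ independent of $n$. Let $0\le\theta_n\le1$ be a standard cutoff supported in $B_\kappa(y_n)$ and equal to $1$ in $B_{\kappa/2}(y_n)$. Then $\phi_n=\theta_nP_n+(1-\theta_n)\widetilde\Psi_n\in C_b^\infty$ touches $U^\sharp$ from above at $y_n$, and we have $\phi_n\rightharpoonup\psi$ and $D^2\phi_n(y_n)\to X$.

Let $d_n$ attain the supremum in $U^\sharp(y_n)$. Then $p+4Ld_n=\nabla U^\sharp(y_n)=\nabla\Psi_n(y_n)\to p$, so $d_n\to0$. The function
\[
\varphi_n=\phi_n(\cdot-d_n)+p\cdot d_n+2L|d_n|^2
\]
touches $U$ from above at $x_n=y_n+d_n$ and has the required properties. The functions $\psi_n$ are built in the same way from $V_\flat$ and $\Psi_n-\zeta_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Suppose that $M=\sup(u-v)>0$, and let $c,r_0$ be given by (S). The supremum is attained on a nonempty compact set $Z\subset\Omega$. Put $\tilde u=u-M\chi$. Then $\tilde u\le v$, with equality exactly on $Z$, and $\tilde u\le g-M/2$ outside $\Omega$. There is $r\in(0,r_0/2]$ such that
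\begin{equation}\label{eq:loc}
|x-x'|\le2r\ \text{ and }\ \tilde u(x)\ge v(x')\quad\Longrightarrow\quad x,x'\in\Omega.
\end{equation}
Otherwise there would be offending pairs with $|x-x'|\to0$. By semicontinuity, a bounded subsequence would give a point of $Z\setminus\Omega$. An unbounded one would contradict the uniform continuity of $g$.

\smallskip
\noindent\emph{Step 1. We claim that}
\begin{equation}\label{eq:gap}
\tilde u(x)\le v(x')\qquad\text{whenever }|x-x'|\le r.
\end{equation}
Suppose not. Let $\Gamma(z)=k|z|^2+k'(|z|-r)_+^2$, where $k'r^2>\sup\tilde u-\inf v$ and $k>0$ is so small that $\tilde u(x)-v(x')-\Gamma(x-x')$ is positive somewhere. Wherever this function is positive, we have $|x-x'|\le2r$ and, by~\eqref{eq:loc}, $x,x'\in\Omega$. Hence it attains its maximum at some $(x,x')\in\Omega\times\Omega$.

Put $h=x-x'$ and $t=\tilde u(x)-v(x')>0$. Since $\tilde u\le v$, we have $h\ne0$, and so $p=\nabla\Gamma(h)\ne0$. The function $U=\tilde u(\cdot+h)-t$ satisfies $U(x')=v(x')$. Since $\nabla\Gamma$ is Lipschitz,
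\[
U(z)-v(z')\le\Gamma(h+z-z')-\Gamma(h)\le p\cdot(z-z')+L|z-z'|^2\qquad\text{for all }z,z'.
\]
Apply Lemma~\ref{lem:common} to $U$ and $v$ at the point $x'$. The functions $\varphi_n(\cdot-h)+M\chi+t$ touch $u$ from above at points converging to $x$, and the functions $\psi_n$ touch $v$ from below at points converging to $x'$. In both cases the gradients at the contact points tend to $p\ne0$. Property (i) and (P1) give
\[
H\bigl(x,\infty p,X,\psi(\cdot-h)+M\chi+t\bigr)\le0\le H(x',\infty p,Y,\psi)\le H(x',\infty p,X,\psi).
\]
This contradicts~\eqref{eq:S} and proves~\eqref{eq:gap}.

\smallskip
\noindent\emph{Step 2. A flat test function.} Let $\psi\in C_b^\infty$ be the convolution of $y\mapsto\sup_{B_{r/2}(y)}\tilde u$ with a smooth probability density supported in $B_{r/4}$. By~\eqref{eq:gap},
\[
\tilde u(x)\le\psi(y)\le v(x)\qquad\text{whenever }|x-y|<r/4.
\]
Thus $\tilde u\le\psi\le v$, and $\psi$ is constant in $B_{r/4}(x)$ for each $x\in Z$. Put $\varphi=\psi+M\chi\ge u$. Choose an open set $O\supset Z$ with $\overline O\subset\Omega\cap(Z+B_{r/4})$. Both $\nabla\varphi$ and $\nabla\psi$ vanish near $\overline O$. The contact sets $P=\{u=\varphi\}$ and $P'=\{v=\psi\}$ are closed, and $P\cap P'=Z$.

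\smallskip
\noindent\emph{Step 3. Comparison of the correctors.} The compact set $\partial O$ does not meet $P\cap P'$. We can therefore fix $\delta\in(0,c/2)$ such that
\[
\partial O\cap(P+B_\delta)\cap(P'+B_\delta)=\emptyset.
\]
Fix $x_0\in Z$. Let $(D,w)$ and $(D',w')$ be correctors at $x_0$ for $(u,\varphi)$ and $(v,\psi)$, respectively. Then $x_0\in D\cap D'\subset O$.

Let $(x_j,x_j')$ maximize $w(x)-w'(x')-j|x-x'|^2$ over $D\times D'$. Comparing with $(x_0,x_0)$, we see that $j|x_j-x_j'|^2$ is bounded. Along a subsequence, $x_j$ and $x_j'$ converge to a point $\bar x\in D\cap D'\subset O$, and $q_j=2j(x_j-x_j')$ converges to some $q\in\Rh$. For large $j$, property (ii) gives $H[x_j,q_j,\varphi]\le\delta$ and $H[x_j',q_j,\psi]\ge-\delta$. In the limit,
\[
H(\bar x,q,0,\psi+M\chi)\le H(\bar x,q,0,\psi)+2\delta.
\]
As $2\delta<c$, this contradicts~\eqref{eq:S}.
\end{proof}

\begin{Remark}\label{rem:flat}
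Step 1 uses only property (i). Hence, for a viscosity subsolution $u$ and a viscosity supersolution $v$ with $u\le g\le v$ outside $\Omega$, inequality~\eqref{eq:gap} shows that every point where $u-v$ attains a positive global maximum is a local maximum of $u$ and a local minimum of $v$.
\end{Remark}

\section{Convergence of the solutions of the DPP}\label{se:convergence}

We write $u^*$ for the usc envelope of $u$.

\begin{Lemma}\label{lem:touch}
Let $u$ be a viscosity subsolution of~\eqref{eq:DPP} and let $\F\subset C_b^\infty$ be bounded. If $\phi\in\F$ touches $u^*$ from above at $x\in\Omega$, then $H[x,K_\rho\nabla\phi(x),\phi]\le e_\F(\rho)$.
\end{Lemma}

\begin{proof}
Take $x_j\to x$ with $u(x_j)\to\phi(x)$. For large $j$ we have $\A_\rho(x_j,\phi,u(x_j))\le0$ and $|u(x_j)-\phi(x_j)|\le\omega(\rho)$. By (P2), $H[x_j,K_\rho\nabla\phi(x_j),\phi]\le e_\F(\rho)$. Now let $j\to\infty$.
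\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
Write $K_n=K_{\rho_n}$. Let $\varphi\in C_b^\infty$ touch $\overline u$ from above at $x_0\in\Omega$. For every compact set $E$,
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\max_E(u_n^*-\varphi)\le\max_E(\overline u-\varphi).
\end{equation}
Since $u_n^*=g=\overline u$ outside $\overline\Omega$, it follows that $\limsup_n\sup_{\RR^N}(u_n^*-\varphi)\le0$. We pass to a subsequence along which $u_n(y_n)\to\varphi(x_0)$ for some $y_n\to x_0$; we keep $\overline u$ unchanged, so that~\eqref{eq:upper} remains valid. All the test functions below belong to the bounded set
\[
\F=\{\varphi+\sigma\gamma(\cdot-y)+m:\ 0\le\sigma\le1,\ y\in\RR^N,\ |m|\le1\}.
\]

\smallskip
\noindent\emph{Step 1. Property \textup{(i)}.} Fix $\sigma\in(0,1)$. For large $n$, the function $u_n^*-\varphi-\sigma\gamma(\cdot-x_0)$ attains its supremum $m_n$ at a point $x_n$, with $m_n\to0$ and $x_n\to x_0$. Apply Lemma~\ref{lem:touch} to $\phi_n=\varphi+\sigma\gamma(\cdot-x_0)+m_n$. Every limit point $q$ of $K_n\nabla\phi_n(x_n)$ lies in $Q(\nabla\varphi(x_0))$ and satisfies $H[x_0,q,\varphi+\sigma\gamma(\cdot-x_0)]\le0$. Letting $\sigma\to0$, we get $F_-(x_0,\varphi)\le0$.

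\smallskip
\noindent\emph{Step 2. A regularization.} Now let $O$ and $\delta$ be as in (ii), and put $P=\{\overline u=\varphi\}$. By (P1), $H$ is uniformly continuous when $X$ and its last argument range over closed balls. So we can choose $\sigma\in(0,1)$ and $\ell\in(0,\delta/2)$ such that $\overline O+\overline B_\ell\subset\Omega\cap\{\nabla\varphi=0\}$ and
\begin{equation}\label{eq:uc}
\bigl|H[x,q,\varphi+\sigma\gamma(\cdot-x')+m]-H[x',q,\varphi]\bigr|\le\delta/3
\end{equation}
for all $x'\in\overline O$, $|x-x'|\le\ell$, $|m|\le\sigma$ and $q\in\Rh$. Next, choose $\tau>0$ so small that $3\tau<\sigma\min_{|z|\ge\ell}\gamma(z)$ and that $\overline u-\varphi<-3\tau$ on the compact set
\[
E=\{x\in\overline\Omega:\dist(x,P)\ge\delta/2\}.
\]
For large $n$ we have $u_n^*-\varphi\le\tau$ in $\RR^N$ and $u_n^*-\varphi<-2\tau$ in $E$. Define the Lipschitz functions
\[
U_n(x')=\sup_{x\in\RR^N}\{u_n^*(x)-\varphi(x)-\sigma\gamma(x-x')\}.
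\]
For large $n$, $U_n\le\tau$ and $U_n(x_0)>-\tau$.

Let $x'\in\overline O$ satisfy $U_n(x')\ge-2\tau$. For $|x-x'|\ge\ell$, the expression in braces is at most $\tau-\sigma\min_{|z|\ge\ell}\gamma(z)<-2\tau$. Hence the supremum is attained, and every maximizer $x$ satisfies $|x-x'|<\ell$. Also $u_n^*(x)-\varphi(x)\ge-2\tau$, so $x\notin E$. Therefore
\begin{equation}\label{eq:near}
\overline O\cap\{U_n\ge-2\tau\}\subset P+B_\delta.
\end{equation}

\smallskip
\noindent\emph{Step 3. Choice of a regular level.} Given $\kappa\in(0,\ell)$, call $x'\in\overline O$ \emph{critical} if the supremum in $U_n(x')$ is attained at some $x$ with $|x-x'|\le\kappa$. Let $x_1',x_2'$ be critical, with $|x_1'-x_2'|\le\kappa$, and let $x_1$ be such a maximizer for $x_1'$. Then
\[
U_n(x_2')\ge u_n^*(x_1)-\varphi(x_1)-\sigma\gamma(x_1-x_2')\ge U_n(x_1')-(2\kappa)^{2N},
\]
and the same holds with the indices exchanged. Cover $\overline O$ by $C\kappa^{-N}$ sets of diameter at most $\kappa$. We see that the values of $U_n$ at critical points are covered by $C\kappa^{-N}$ intervals of length $(2\kappa)^{2N}$. Fix $\kappa$, independently of $n$, so that the total length is less than $\tau$. Then there is $t_n\in[-2\tau,-\tau]$ which is not the value of $U_n$ at any critical point.

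\smallskip
\noindent\emph{Step 4. The corrector.} We show that, for $n$ large,
\[
D=\overline O\cap\{U_n\ge t_n\},\qquad w=K_nU_n
\]
is a corrector. We have $x_0\in D$, and $D\subset P+B_\delta$ by~\eqref{eq:near}. Let $w-\zeta$ have a local maximum relative to $D$ at $x'\in D\cap O$, and put $q=\nabla\zeta(x')$. Let $x$ be a maximizer in $U_n(x')$ and put $p=\sigma\nabla\gamma(x-x')$.

The function $\varphi+\sigma\gamma(\cdot-x')+U_n(x')$ touches $u_n^*$ from above at $x\in\Omega$. Its gradient there is $p$, because $\nabla\varphi(x)=0$. Since $|U_n(x')|\le2\tau\le\sigma$, Lemma~\ref{lem:touch} and~\eqref{eq:uc} give
\begin{equation}\label{eq:Kp}
H[x',K_np,\varphi]\le e_\F(\rho_n)+\delta/3.
\end{equation}
On the other hand, $G(z)=u_n^*(x)-\varphi(x)-\sigma\gamma(x-z)$ touches $U_n$ from below at $x'$, and $\nabla G(x')=p$. Near $x'$, the set $\{G\ge t_n\}$ is contained in $D$. So $K_nG-\zeta$ has a local maximum at $x'$ relative to $\{G\ge t_n\}$.

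If $U_n(x')>t_n$, this is an unconstrained maximum, and $q=K_np$. If $U_n(x')=t_n$, then $x'$ is not critical, and thus
\[
|p|\ge p_0:=\sigma\min_{\kappa\le|z|\le\ell}|\nabla\gamma(z)|>0.
\]
The Lagrange multiplier rule gives $q=(K_n+\lambda)p$ with $\lambda\ge0$. Thus $q$ and $K_np$ have the same direction and length at least $K_np_0$, where $p_0$ does not depend on $n$. As $H[\cdot,\cdot,\varphi]$ is uniformly continuous on $\overline\Omega\times\Rh$, for $n$ large, independently of $x'$ and $\zeta$, we have in both cases
\[
H[x',q,\varphi]\le H[x',K_np,\varphi]+\delta/3.
\]
If also $e_\F(\rho_n)\le\delta/3$, then~\eqref{eq:Kp} yields $H[x',q,\varphi]\le\delta$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
Existence and a uniform bound for $u_\rho$ are given by Corollary~\ref{cor:stable}. Take any sequence $\rho_n\to0^+$. By Theorem~\ref{thm:limits} and Corollary~\ref{cor:stable}, its half-relaxed limits are a two-scale subsolution and supersolution that equal $g$ outside $\Omega$. Theorem~\ref{thm:comparison} gives $\overline u\le\underline u$. Hence $u=\overline u=\underline u$ is a two-scale solution, and it is the only one by the same theorem. Equality of the half-relaxed limits implies that $u_{\rho_n}\to u$ uniformly in $\overline\Omega$, while $u_{\rho_n}=g=u$ outside $\Omega$. Since the sequence was arbitrary, the proof is complete.
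\end{proof}

\section{Extensions}\label{se:extensions}

\subsection{Varying domains.}\label{se:varying}
The proof of Theorem~\ref{thm:limits} uses the DPP only in a fixed compact subset of $\Omega$, together with the identity $u_n=g$ outside $\Omega$. The theorem therefore remains true if $u_n$ solves the DPP in $\Omega_n$, with exterior datum $g$, where $\Omega_n$ are open sets increasing to $\Omega$.

\subsection{Replacing (B) or (S)}\label{se:replace}
Condition (B) was used only to obtain Corollary~\ref{cor:stable}. It can be replaced by any argument giving uniformly bounded solutions whose half-relaxed limits equal $g$ on $\partial\Omega$. Condition (S) was used only through Theorem~\ref{thm:comparison}. It can be replaced by the conclusion of that theorem, which is weaker than comparison for viscosity sub- and supersolutions.

\section{Examples}\label{se:examples}

For $J\in C(\Sph)$ and $q\in\RR^N$, define
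\[
\M(q,J)=\max_{|y|=1}\{q\cdot y+J(y)\}+\min_{|y|=1}\{q\cdot y+J(y)\},\qquad\M(\infty e,J)=J(e)+J(-e).
\]
This function is nondecreasing and $2$-Lipschitz in $J$, and $\M(q,J+c)=\M(q,J)+2c$. If $y^+$ and $y^-$ attain the maximum and the minimum, then
\begin{equation}\label{eq:M}
J(y^-)+J(-y^-)\le\M(q,J)\le J(y^+)+J(-y^+).
\end{equation}
Since $y^\pm\to\pm e$ as $q\to\infty e$, it follows that $\M$ is continuous on $\Rh\times C(\Sph)$.

\subsection{Nonlocal tug-of-war schemes.}\label{se:kernels}
Let $\nu$ and $\nu^\rho$ be measures on $\RR^N\setminus\{0\}$, invariant under the orthogonal maps that fix $e_1$. Assume that each $\nu^\rho$ is finite and nonzero, that $\nu$ has unbounded support, and that $\int\min\{1,|z|^2\}\,d\nu<\infty$. Assume also that, as $\rho\to0^+$,
\begin{enumerate}[label=(K\arabic*)]
\item $\int\phi(z)\min\{1,|z|^2\}\,d\nu^\rho\to\int\phi(z)\min\{1,|z|^2\}\,d\nu$ for every bounded continuous function $\phi$ on $\RR^N$;
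\item $K_\rho:=\int z_1(1+|z|^2)^{-1}d\nu^\rho\to+\infty$.
\end{enumerate}
Let $\nu_y$ and $\nu_y^\rho$ be their images under an orthogonal map sending $e_1$ to $y\in\Sph$. For $f\in C(\overline\Omega)$ and bounded Borel $\varphi$, put
\begin{equation}\label{eq:kernel}
\A_\rho(x,\varphi,t)=-\sup_{|y|=1}\int\bigl(\varphi(x+z)-t\bigr)d\nu_y^\rho(z)-\inf_{|y|=1}\int\bigl(\varphi(x+z)-t\bigr)d\nu_y^\rho(z)-f(x).
\end{equation}

\begin{Proposition}\label{prop:kernel}
The scheme~\eqref{eq:kernel} satisfies \textup{(a)--(d)} and has the profile
\[
H(x,q,X,\varphi)=-\M\bigl(q,J_\varphi(x,\cdot)\bigr)-f(x),\quad J_\varphi(x,y)=\int\Bigl(\varphi(x+z)-\varphi(x)-\frac{\nabla\varphi(x)\cdot z}{1+|z|^2}\Bigr)d\nu_y(z).
\]
This profile satisfies \textup{(S)}.
\end{Proposition}

\begin{proof}
Properties (a)--(d) are immediate. The integrand in $J_\varphi$ is bounded in absolute value by $C\|\varphi\|_{C^{1,1}}\min\{1,|z|^2\}$. Write the integral against $\nu$ by means of an orthogonal map. Dominated convergence then shows that $J_{\varphi_n}(x_n,y_n)\to J_\varphi(x,y)$ if $(x_n,y_n)\to(x,y)$ and $\varphi_n\rightharpoonup\varphi$. Together with the continuity of $\M$, this gives (P1).

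Define $J_\varphi^\rho$ in the same way, using $\nu^\rho$. By symmetry, $\int z(1+|z|^2)^{-1}d\nu_y^\rho=K_\rho y$. Hence
\[
\A_\rho(x,\varphi,\varphi(x)+t)=-\M\bigl(K_\rho\nabla\varphi(x),J_\varphi^\rho(x,\cdot)\bigr)-f(x)+2t\,\nu^\rho(\RR^N).
\]
Let $\varphi$ range over a ball of $C_b^{1,1}$. The rotated integrands, divided by $\min\{1,|z|^2\}$, are uniformly bounded, and they are equicontinuous away from $z=0$. The limit measure in (K1) has no mass at $0$. Therefore $J_\varphi^\rho(x,y)\to J_\varphi(x,y)$ uniformly in $\varphi$, $x$ and $y$. This gives (P2), with $\omega(\rho)=\rho/\nu^\rho(\RR^N)$.

For (S), take $\chi$ equal to $\frac12$ outside a ball $B_R\supset\overline\Omega$. For $x\in\overline\Omega$,
\begin{equation}\label{eq:chi}
J_\chi(x,y)\le-\tfrac12\nu(\{|z|>2R\})=:-c_0<0.
\end{equation}
Now $J_\varphi$ is linear in $\varphi$, vanishes on constants and commutes with translations. So the left-hand side of~\eqref{eq:S} is at least $H(x,q,X,\varphi)+2Mc_0-|f(x+h)-f(x)|$, and (S) follows.
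\end{proof}

\subsection{The infinity fractional Laplacian.}\label{se:IFL}
Let $\nu$ be the image of $\mu$ under $\eta\mapsto\eta e_1$, and let $\nu^\rho$ be its restriction to $\{|z|>\rho^{1/(2s)}\}$. Then (K1) holds, (K2) holds because $2s>1$, and~\eqref{eq:kernel} becomes~\eqref{eq:ray}. Moreover $F(x,\varphi)=-\Delta_\infty^s\varphi(x)-f(x)$ when $\nabla\varphi(x)\ne0$.

By~\eqref{eq:M}, property (i) corresponds to the weak definition in \cite[Section 2.3]{BCF}. Their stronger Definition 2.3 prescribes the value $H[x,0,\varphi]$ at critical points. Thus a solution in that sense satisfies (i), and its counterpart for supersolutions, with $Q(0)$ replaced by $\{0\}$.

We now construct barriers. Let $\beta=2s-1$ and $0<\ell<1\le R$. Choose a smooth nondecreasing function $\Theta\colon[0,\infty)\to[0,\infty)$ that vanishes near $0$, is constant on $[2R,\infty)$, and satisfies $\Theta(t)\le t^\beta$, with equality on $[\ell,R]$. The function $|t|^\beta$ is annihilated by the one-dimensional fractional Laplacian away from $0$; see \cite[Section 3.2]{BCF}. Since $\Theta\le(2R)^\beta$, for $t\in[\ell,R]$ we obtain
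\begin{equation}\label{eq:Theta}
\int_0^\infty\bigl(\Theta(t+\eta)+\Theta(|t-\eta|)-2\Theta(t)\bigr)d\mu(\eta)\le-(3^\beta-2^\beta)R^\beta\mu\bigl((3R,\infty)\bigr)=:-c_R.
\end{equation}
Take $R=\operatorname{diam}\Omega+1$. Given $\delta>0$, choose $A=A(\delta)$ such that $Ac_R\ge\|f\|_\infty+1$ and
\[
|g(x)-g(z)|\le\delta+A\min\{|x-z|,R\}^\beta\qquad\text{for all }x,z\in\RR^N.
\]
For $z$ with $\dist(z,\Omega)<1$, define
\begin{equation}\label{eq:psi}
\psi^\pm(x)=g(z)\pm\bigl(\delta+A\ell^\beta+A\Theta(|x-z|)\bigr).
\end{equation}
Since $\min\{t,R\}^\beta\le\ell^\beta+\Theta(t)$, we have
\begin{equation}\label{eq:psi1}
\psi^-\le g\le\psi^+,\qquad|\psi^\pm-g(z)|\le\delta+A\bigl(\ell^\beta+|\cdot-z|^\beta\bigr)\qquad\text{in }\RR^N.
\end{equation}
In $\overline\Omega\setminus B_\ell(z)$, the gradients of $\psi^\pm$ are nonzero and parallel to $x-z$. So~\eqref{eq:Theta} gives
\begin{equation}\label{eq:psi2}
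F(\cdot,\psi^+)\ge1,\qquad F(\cdot,\psi^-)\le-1\qquad\text{in }\overline\Omega\setminus B_\ell(z).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:IFL}]
We begin with (2). If $\Omega$ is the interior of its closure, every $x_0\in\partial\Omega$ is a limit of points $z\notin\overline\Omega$. Take $z$ close to $x_0$ and $\ell=\dist(z,\Omega)$. Then~\eqref{eq:psi1} and~\eqref{eq:psi2} give (B), with $2\delta$ in place of $\delta$. Proposition~\ref{prop:kernel} and Theorem~\ref{thm:convergence} now prove (2).

For (1), let $\Omega$ be arbitrary and put $\Omega_n=\{x:\dist(x,\RR^N\setminus\Omega)>1/n\}$, with $n$ large. The complement of $\Omega_n$ is a union of closed balls of radius $1/n$, so $\Omega_n$ is the interior of its closure. By (2), the solutions of the DPP in $\Omega_n$ converge uniformly to a function $v_n$. Apply Lemma~\ref{lem:barrier} in $\Omega_n$ to the barriers~\eqref{eq:psi}, with $z=x_0\in\partial\Omega$ and $\ell=1/n$. We get
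\[
|v_n-g(x_0)|\le\delta+A(\delta)\bigl(n^{-\beta}+|\cdot-x_0|^\beta\bigr)\qquad\text{for all }x_0\in\partial\Omega\text{ and }\delta>0.
\]
Choose $\rho_n\le1/n$ and a solution $u_n$ of the DPP in $\Omega_n$, with parameter $\rho_n$, such that $|u_n-v_n|\le1/n$. The $u_n$ are uniformly bounded, and their half-relaxed limits equal $g$ outside $\Omega$. By Section~\ref{se:varying}, these limits are a two-scale subsolution and supersolution in $\Omega$. Theorem~\ref{thm:comparison} shows that they coincide and that the resulting solution is unique.

Since $\chi$ is constant in $\Omega$, it follows from~\eqref{eq:chi} that
\[
u+\sup(\tilde g-g)_++\frac{\sup(\tilde f-f)_+}{2c_0}\,\chi
\]
is a two-scale supersolution for the right-hand side $\tilde f$. It lies above $\tilde g$ outside $\Omega$, so Theorem~\ref{thm:comparison} gives the estimate in (1).

Finally, let $v$ be a viscosity solution without local extrema in $\Omega$. By Remark~\ref{rem:flat}, neither $u-v$ nor $v-u$ has a positive maximum. This proves (3).
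\end{proof}

The following schemes have the same profile as~\eqref{eq:ray}. By Theorem~\ref{thm:IFL}\,(2), they all converge to the same function.
\begin{itemize}
\item \emph{The DPP of the game in \cite[Section 2.1]{BCF}.} Here $\nu^\rho$ has density $\rho^{-1}p_\rho(\eta)$ on the ray $\{\eta e_1:\eta>0\}$, where $p_t$ is the one-dimensional fractional heat kernel. By~\cite{BG}, $\rho^{-1}p_\rho(\eta)\le C\eta^{-1-2s}$ and $\rho^{-1}p_\rho(\eta)\to C_s\eta^{-1-2s}$. Dominated convergence gives (K1), and Fatou's lemma gives (K2).
\item \emph{The spherical prisms of \cite[Section 5.1]{DEL}}, for which convergence was conjectured there. Here $\nu^\rho$ is a multiple of $|z|^{-N-2s}dz$ on the part $\{\eps<|z|<R\}$ of a cone with axis $e_1$, normalized so that its radial marginal is $\mu$ on $(\eps,R)$. Both (K1) and (K2) hold if $\eps$ and the aperture tend to $0$ and $R\to\infty$, at arbitrary relative rates.
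\item \emph{The local--nonlocal average of~\cite{DEL}.} It adds to~\eqref{eq:ray} a positive constant times $\eps^{-2s}\bigl(2t-\sup_{B_\eps(x)}\varphi-\inf_{B_\eps(x)}\varphi\bigr)$. At $t=\varphi(x)$ this term is $O(\eps^{2-2s})$, uniformly on bounded subsets of $C_b^\infty$.
\end{itemize}

\subsection{Counterexamples for the earlier notions of solution.}\label{se:counter}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
(1) Let $g\in C_c^\infty(B_{1/2})$ be radial, nonnegative and not identically zero. For $x\in\overline\Omega$, write $e=x/|x|$ and $J=J_g(x,\cdot)$. Then $J\ge0$, $J(-e)>0$, and $J(y)=0$ for $y\perp x$.

A test function touching $g$ at $x\in\Omega$ has zero gradient there. Using $q=\infty y$ with $y\perp x$, we see that $g$ itself is a viscosity solution.

Next, we claim that
\begin{equation}\label{eq:pos}
\M(te,J)>0\qquad\text{for all }t\in[-\infty,\infty].
\end{equation}
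For finite $t\le0$, the maximum in $\M$ is at least $|t|+J(-e)$ and the minimum is at least $-|t|$. For finite $t>0$, the maximum is at least $t$ and the minimum is strictly larger than $-t$. For $t=\pm\infty$, the value is $J(e)+J(-e)>0$. By compactness, the left-hand side of~\eqref{eq:pos} is at least some $c>0$, uniformly in $x$ and $t$.

Let $\phi\in C_c^\infty(\Omega)$ be radial, nonnegative and nonzero, and put $\psi=g+\sigma\phi$. Since $\nabla\psi(x)$ is a multiple of $e$, for small $\sigma>0$ we have $H[x,K_\rho\nabla\psi(x),\psi]\le-c/2$ for all $x\in\Omega$ and all $\rho$. Lemma~\ref{lem:barrier} gives $u_\rho\ge\psi$ for small $\rho$. Thus the two-scale solution is at least $g+\sigma\phi$, and it is a second viscosity solution.

\smallskip
(2) As in \cite[Remark 2.1]{BCF}, let $g\in C_c^\infty(\RR^N)$ be nonnegative, nonzero, and vanishing in $\{x_1\le1\}$. Let $v$ be a viscosity solution of~\eqref{eq:IFL}. We show that $v=g$.

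Put $\theta(x)=\Theta(|x_2+2|)$, with $\ell=1/2$ and $R=3$. In $\Omega$, the gradient of $g+\sigma\theta$ is a nonzero multiple of $e_2$ for every $\sigma>0$. Moreover, $g$ vanishes on each line parallel to $e_2$ that meets $\Omega$. By~\eqref{eq:Theta}, $F(\cdot,g+\sigma\theta+m)\ge\sigma c_R>0$ in $\Omega$ for every constant $m$. A positive maximum of $v-g-\sigma\theta$ would be attained in $\Omega$ and would contradict (i). Hence $v\le g+\sigma\theta$, and similarly $v\ge g-\sigma\theta$. Letting $\sigma\to0$ gives $v=g$.

A solution in the sense of \cite[Definition 2.3]{BCF} would therefore equal $g$. Testing with $g$ itself at the origin, it would have to satisfy $H[0,0,g]\ge0$. However,
\[
-H[0,0,g]=\max_{|y|=1}\int_0^\infty g(\eta y)\,d\mu(\eta)+\min_{|y|=1}\int_0^\infty g(\eta y)\,d\mu(\eta)>0,
\]
because the maximum is positive and the minimum is zero.
\end{proof}

\subsection{The geometric fractional $p$-Laplacian.}
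Let $p\in[2,\infty)$, $s\in(1/2,1)$ and $f=0$. The DPP studied in~\cite{Lew} is~\eqref{eq:kernel}, with $d\nu=|z|^{-N-2s}dz$ on a cone with axis $e_1$ and half-aperture $\alpha_p\in(0,\pi/2]$, and with $\nu^\rho$ the restriction of $\nu$ to $\{|z|>\rho\}$. Conditions (K1) and (K2) hold.

Assume that $\Omega$ is a bounded domain with the exterior cone condition. It is proved in~\cite{Lew} that the DPP has a unique bounded Borel solution $u_\rho$, and that every sequence $\rho_n\to0^+$ has a subsequence along which $u_{\rho_n}$ converges uniformly in $\RR^N$ to a continuous function. By Theorem~\ref{thm:limits}, every such limit is a two-scale solution. By Theorem~\ref{thm:comparison}, there is only one. Hence \emph{the whole family $u_\rho$ converges uniformly}.

\subsection{A local equation.}
Let $b\in C(\overline\Omega\times\Sph)$, and let $\X$ consist of all bounded functions. Discounted tug-of-war with a running payoff that depends on the direction of the move corresponds to
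\[
\A_\rho(x,\varphi,t)=t-\sup_{|y|=1}\Bigl\{\frac{\varphi(x+\sqrt\rho\,y)-t}{\rho}+b(x,y)\Bigr\}-\inf_{|y|=1}\Bigl\{\frac{\varphi(x+\sqrt\rho\,y)-t}{\rho}+b(x,y)\Bigr\}.
\]
This scheme satisfies (a)--(d). By Taylor's formula, with $K_\rho=\rho^{-1/2}$ and $\omega(\rho)=\rho^2$, it has the profile
\[
H(x,q,X,\varphi)=\varphi(x)-\M\bigl(q,\ y\mapsto\tfrac12Xy\cdot y+b(x,y)\bigr).
\]
The limit equation is
\[
u-D^2u\,e\cdot e=b(x,e)+b(x,-e),\qquad e=\nabla u/|\nabla u|.
\]
Condition (S) holds with $\chi\equiv1$. Use the functions~\eqref{eq:psi} with $\beta=1/2$. Since $\Theta''\le-\frac14R^{-3/2}$ on $[\ell,R]$, they satisfy~\eqref{eq:psi2} when $A$ is large. So (B) holds, and the DPP converges uniformly, whenever $\Omega$ is the interior of its closure.

Strong uniqueness fails here as well. Take $N\ge2$, $\Omega=\{1<|x|<2\}$, $g=0$ and $b(x,y)=(x\cdot y)^2$. Then $J=b(x,\cdot)$ has the three properties used in the proof of Proposition~\ref{prop:counter}\,(1). The same argument shows that $0$ is a viscosity solution, while the limit of the DPP is not identically zero.

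\end{document}
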